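# $\Phi^4_2$ quantum field theory from the spin-½ XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $\Phi^4_2$ quantum field theory on the circle, at every mass and coupling, as a scaling limit of the nearest-neighbour spin-½ XXZ ferromagnet in a magnetic field. The couplings approach the isotropic point along an explicit curve. We prove convergence of each energy level at a polynomial rate, of the partition function, and of all real-time correlation functions in the vacuum and in Gibbs states. Thus one qubit per site and nearest-neighbour couplings suffice to regularize this interacting Bose field. The main estimate reduces the local energy of a Jastrow state to a Wick-ordered quartic polynomial in a local average of the spins.

## 1. Introduction

Let $\phi,\pi$ be canonical Bose fields on $\mathbb T=\mathbb R/\mathbb Z$. For $m,\lambda>0$ and $b\in\mathbb R$, the $\Phi^4_2$ Hamiltonian is
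$$\mathbb H=\int_{\mathbb T}:\!\tfrac12\pi^2+\tfrac12(\partial_x\phi)^2+\tfrac12m^2\phi^2+\lambda\phi^4-b\phi\!:\,dx .$$
The colons denote Wick ordering, which subtracts a logarithmically divergent mass.

The construction of this operator is due to Nelson [Nel66] and Glimm and Jaffe [GJ68]; see also [SH72, Sim74]. Its usual lattice approximation has an oscillator at each site, since the canonical commutation relations have no finite-dimensional representation. Quantum simulation schemes truncate the oscillators and let the local dimension grow with the accuracy [JLP12, KS19, CDPZ24, LS26].

The program of *qubit regularization* [SC19] keeps the local dimension fixed and seeks the field theory at a quantum critical point. Bhattacharya, Buser, Chandrasekharan, Gupta and Singh [BBCGS21] asked whether every quantum field theory can be obtained in this way, and how many qubits per site each one needs. For the $O(3)$ sigma model there is numerical evidence [BBCGS21, ABCCS22]. The difficulty is to recover all scales, including the Gaussian ultraviolet behaviour. The transverse-field Ising chain, for instance, is expected to share the infrared behaviour of critical $\Phi^4_2$, but it is a free fermion at short distances.

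We settle this question for $\Phi^4_2$ on the circle: one qubit per site is enough. With Pauli matrices $X_x,Y_x,Z_x$ on $\Lambda=\mathbb Z/N\mathbb Z$, consider
$$H_N=-\frac12\sum_{x\in\Lambda}\big(X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1}+hX_x+h'Z_x\big).\tag{1.1}$$
The transverse field destroys the Bethe ansatz, and a line of Ising transitions is predicted [DKOL02]. We take $h$ and $\Delta-1$ of order $N^{-4/3}$. Our main result says that, for an explicit choice of these couplings, the rescaled Hamiltonian converges to $\mathbb H$ and the rescaled $Z$-magnetization converges to $\phi$.

The Euclidean $\Phi^4_2$ measure has been obtained from classical Ising spins with a diverging number of neighbours [SG73, MW17, HI18]. Its complex version arises from Bose gases at high temperature [FKSS25]. Operator-algebraic scaling limits of lattice Hamiltonians have been constructed for free bosons and free fermions [MMST21, OS23]. In (1.1) neither the spin nor the range is large, and this causes three difficulties.

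First, the ground state energy is larger than the level spacing by a power of $N$, even after the classical energy is subtracted. The relativistic modes must be separated from a much larger set of non-relativistic magnons.

Second, the interaction contains products of neighbouring spins. These have to be replaced by functions of a smooth field, accurately enough to identify the finite part of the mass counterterm.

Third, the classical energy is degenerate at the transition. Large fields must be controlled by the quartic term, which is not present in (1.1) and comes from the constraint on the length of the spins.

## 2. Setting and main result

Put $\omega_k=(m^2+4\pi^2k^2)^{1/2}$. Let $\mu$ be the law of the centred real stationary Gaussian field on $\mathbb T$ with $E_\mu|\hat\phi(k)|^2=1/(2\omega_k)$. The free Hamiltonian $\mathbb H_0=d\Gamma(\omega)$ acts on $L^2(\mu)$ with quadratic form $\frac12E_\mu\|DF\|^2_{L^2(\mathbb T)}$, where $D$ is the functional derivative. Set
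$$\mathbb H=\mathbb H_0+V,\qquad V=\int_{\mathbb T}\big(\lambda:\!\phi^4\!:+\,6\lambda\zeta:\!\phi^2\!:-\,b\phi\big)dx,\qquad \zeta=\lim_{n\to\infty}\Big(\sum_{|k|\le n}\frac1{2\omega_k}-\int_{-n}^n\frac{dk}{2\omega_k}\Big).$$
Here Wick powers refer to $\mu$. The term with $\zeta$ converts this, up to a constant, into Wick ordering with respect to the vacuum on the line. It is known that $V,e^{-V}\in L^p(\mu)$ for all $p<\infty$, and that $\mathbb H$ is self-adjoint and bounded below with a simple ground state [Nel66, SH72, Sim74]. By Lemma 5.1 below, $e^{-\beta\mathbb H}$ is trace class.

For the chain we choose
$$\varepsilon=\Big(\frac{2\sqrt\lambda}{N}\Big)^{1/3},\qquad h=\varepsilon^4,\qquad h'=\frac{b\,\varepsilon^7}{2\sqrt2\,\lambda},\qquad \Delta=1+\frac{\varepsilon^4}2\big(1+\alpha\varepsilon^2\big),\tag{2.1}$$
where
$$\alpha=\frac3{2\pi}\log\frac{8\sqrt\lambda}{m\varepsilon}-\frac2\pi-\frac{m^2}{4\lambda}.\tag{2.2}$$
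Given a constant $e_N$ and a real $\eta\in C^\infty(\mathbb T)$, define
$$\mathbb H_N=\varepsilon^{-2}N\,(H_N-e_N),\qquad \Phi_N(\eta)=\frac1{\sqrt2\,\varepsilon N}\sum_x\eta(x/N)Z_x .$$
For real $\xi\in C_c^\infty(\mathbb R\times\mathbb T)$ put
$$\Phi_N[\xi]=\int e^{it\mathbb H_N}\Phi_N(\xi(t,\cdot))e^{-it\mathbb H_N}dt,$$
and define $\phi[\xi]$ in the same way from $\mathbb H$ and $\phi$. We write $\langle\cdot\rangle_{N,\beta}$ and $\langle\cdot\rangle_\beta$ for the Gibbs states of $\mathbb H_N$ and $\mathbb H$, with $\beta=\infty$ denoting the ground states. Eigenvalues $E_0\le E_1\le\cdots$ are counted with multiplicity.

**Theorem 2.1.** *Let $m,\lambda>0$ and $b\in\mathbb R$. There are constants $e_N$ such that the following holds as $N\to\infty$.*

*(1) Convergence of the spectrum: for every $j\ge0$,*
$$|E_j(\mathbb H_N)-E_j(\mathbb H)|\le C_jN^{-1/30}.$$

*(2) Convergence of the partition function: for every $\beta>0$,*
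$$\operatorname{Tr}e^{-\beta\mathbb H_N}\to\operatorname{Tr}e^{-\beta\mathbb H}.$$

*(3) Convergence of the real-time correlation functions: for every $\beta\in(0,\infty]$, every $n$ and all test functions,*
$$\big\langle\Phi_N[\xi_1]\cdots\Phi_N[\xi_n]\big\rangle_{N,\beta}\to\big\langle\phi[\xi_1]\cdots\phi[\xi_n]\big\rangle_\beta .$$

We know of no earlier derivation of $\Phi^4_2$ from a lattice Hamiltonian whose local dimension and range both stay bounded. Here both are minimal, and $\lambda/m^2$ is arbitrary.

**Remark 2.2.** Other circumferences follow by scaling. The couplings (2.1) depend only on $\varepsilon$, $\lambda/m^2$ and $b/\lambda$, so the circumference enters only through the number of sites. We do not treat the limit $N\to\infty$ at fixed $\varepsilon$.

### Strategy of the proof

**Ground state representation.** We conjugate $H_N$ by a Jastrow state. This gives a Dirichlet form for spin flips and exchanges, plus a local energy whose leading quadratic part is constant.

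**Reduction of the local energy.** Discrete integrations by parts replace spins by local averages. These are variants of the replacement lemmas for interacting particle systems [GoJ14, JM18]. The errors are absorbed by the Dirichlet form and the fourth power of the average, and the remaining potential has a logarithmic lower bound. Dominating lower-order terms by the top power of a local average, and then applying Nelson's argument, is also the stability mechanism used for Bose gases in [NYZ26].

**Comparison with the field theory.** A Hubbard–Stratonovich field couples the spins to $\mu$. As in [BB19], the spins are independent given the auxiliary field, whose law is log-concave. A conditional expectation gives upper bounds on the eigenvalues. For lower bounds we construct an isometry from Caffarelli's contraction, whose use for spectral comparison is due to Milman [Mil18].

### Organization of the paper

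Sections 3 and 4 carry out the first two steps. Section 5 proves parts (1) and (2) of the theorem, and Section 6 proves part (3). Appendix A computes the mass counterterm.

### Notations

Throughout, $N$ is large, and constants in $\lesssim$ and $O(\cdot)$ depend only on $m,\lambda,b$. We set
$$M=\varepsilon^2N=2\sqrt\lambda/\varepsilon,\qquad \ell=|\log\varepsilon|,\qquad \delta=\varepsilon^{1/2},\qquad\theta=\varepsilon^{1/9}.$$
On $\mathbb R^\Lambda$ let $\nabla u_x=u_{x+1}-u_x$ and $L=\nabla^*\nabla$. A translation-invariant matrix $J$ has kernel $J(x-y)$ and Fourier symbol $\hat J$.

Vectors of the chain are functions of $\sigma\in\{\pm1\}^\Lambda$. The operator $Z_x$ multiplies by $\sigma_x$, $X_x$ flips $\sigma_x$, and $T_x$ exchanges $\sigma_x$ and $\sigma_{x+1}$. We write $\partial_xf=\frac12(f|_{\sigma_x=1}-f|_{\sigma_x=-1})$ and $\operatorname{He}(t;c)=t^4-6ct^2+3c^2$. All Hamiltonians are real, so their quadratic forms are evaluated on real functions.

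## 3. Ground state representation of the spin chain

### 3.1. The Jastrow kernel

With $h_0=m^2/N^2$, define
$$J=1-\Big(\frac{L+h_0}{L+h}\Big)^{1/2},\qquad\text{so that}\qquad (L+h)(2J-J^2)=h-h_0.\tag{3.1}$$
We also use
$$\Sigma=\frac J{1-J},\qquad K=\varepsilon^{-2}\nabla J,\qquad B=\frac K{1-J},\qquad \kappa=J(0)-J(1),\qquad\gamma=\sum_xB(x)K(x).$$
The local average of the spins and its rescaled gradient are
$$u=J\sigma,\qquad z=\varepsilon^{-2}\nabla u=K\sigma=B(\sigma-u).$$

**Lemma 3.1.**

1. *The kernel $J$ is positive and even, $\sum_xJ(x)<1$, $J(x)\le J(0)\lesssim\varepsilon^2$, and $0<\hat J\le h/(\hat L+h)$.*
2. *We have $0\le-(LJ)(x)\le hJ(x)$ for $x\ne0$, and $(LJ)(0)=2\kappa\le h$. Moreover $\sum|K|\lesssim1$ and $\max|K|\lesssim\varepsilon^2$.*
3. *We have $\|B\|\le1$, $\sum|B|(J+|K|)\lesssim\varepsilon^2$ and $\sum BJ=-\varepsilon^2\gamma/2$.*
4. *If $\psi$ is nondecreasing and $\psi(0)=0$, then $\sum_x(\sigma_x-u_x)\psi(u_x)\ge0$ for every $\sigma$.*

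*Proof.* The Stieltjes transforms of the arcsine and semicircle laws give
$$J=\frac1\pi\int_{h_0}^h\sqrt{\frac{t-h_0}{h-t}}\,\frac{dt}{L+t},$$
$$\sqrt{(L+h_0)(L+h)}=L+\frac{h_0+h}2-\frac1\pi\int_{h_0}^h\frac{\sqrt{(t-h_0)(h-t)}}{L+t}\,dt.$$
The kernel of $(L+t)^{-1}$ is positive and decreases with the distance to the origin, so the same holds for $J$. The bound on $\hat J$ follows from (3.1). Together with $N^{-1}\sum_kh/(\hat L(k)+h)\lesssim\varepsilon^2$, this proves (1).

Off the origin, $L(L+t)^{-1}$ has the same kernel as $-t(L+t)^{-1}$. This and $\sum LJ=0$ give the first sentence of (2), and $\sum|LJ|\le2h$. Hence $\max|\nabla J|\le2h$. Monotonicity gives $\sum|\nabla J|\le2J(0)$.

For (3), note that
$$|\hat K|\le|\hat B|\le h^{-1/2}\Big(\sqrt{\hat L+h}-\sqrt{\hat L}\Big)\le\big(h/(\hat L+h)\big)^{1/2}.$$
The first two claims follow by Parseval and Cauchy–Schwarz. The third follows from Parseval and $\operatorname{Re}\hat\nabla=-\hat L/2$.

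Finally, $\sigma-u=\Sigma^{-1}u$ and
$$(h-h_0)\Sigma^{-1}=L+h_0+\sqrt{(L+h_0)(L+h)}.$$
This symmetric matrix has nonpositive off-diagonal entries and positive row sums. So the sum in (4) is a nonnegative combination of the terms $u_x\psi(u_x)$ and $(u_x-u_y)(\psi(u_x)-\psi(u_y))$. ∎

In particular, for every configuration,
$$|u_x|\le1,\qquad|z_x|\lesssim1,\qquad|\nabla z_x|\le2\varepsilon^2.\tag{3.2}$$
Define
$$a=\frac{e^{2\kappa}-\Delta}{2he^{2\kappa}},\qquad b'=\frac{b\varepsilon^3}{4\sqrt2\lambda},\qquad c_u=\Sigma(0)-J(0)-2\zeta\varepsilon^2 .$$
The next lemma, proved in Appendix A, explains the choice of $\alpha$.

**Lemma 3.2.** *We have $\Sigma(0)+|a|\lesssim\ell\varepsilon^2$ and*
$$a+\tfrac14\gamma+\tfrac12J(0)=-\tfrac38c_u+O(\varepsilon^{5/2}).$$

### 3.2. The local energy

Let $\Psi\propto\exp(\frac14\sigma\cdot J\sigma)$ be normalized, and let $\nu=\Psi^2$. Put
$$v_x=u_x-J(0)\sigma_x,\qquad w_x=-\tfrac12\nabla\sigma_x\nabla u_x+\tfrac\kappa2(\nabla\sigma_x)^2 .$$
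Then $X_x\Psi/\Psi=e^{-\sigma_xv_x}$ and $T_x\Psi/\Psi=e^{w_x}$. Both ratios are bounded above and below. Define
$$\mathcal D(f)=\frac1N\sum_x\nu\Big(\frac{(\partial_xf)^2}{\cosh v_x}+\frac{(T_xf-f)^2}{2h\cosh w_x}\Big),\qquad s_x=|u_x|+|z_x|+\varepsilon .$$

**Lemma 3.3.** *If $\nu(f^2)=1$, then*
$$\frac{(f\Psi,H_Nf\Psi)}{Nh}=\mathrm{const}+\mathcal D(f)+\frac{e^{2\kappa}}N\sum_x\nu(f^2W_x),$$
*where the constant does not depend on $f$ and*
$$\begin{aligned}W_x={}&\sigma_x\sigma_{x+1}\big(\tfrac14z_x^2+a\big)+\tfrac12(\sigma_x-u_x)g(u_x)+\tfrac12J(0)\big(\sigma_xu_x-\tfrac12u_x^2\big)\\&+\tfrac1{16}u_x^4+q(u_x)-b'u_x+O(\varepsilon s_x^4).\end{aligned}\tag{3.3}$$
*Here $g(t)=\sinh t-t$, and $0\le q(t)\lesssim t^6$ on $[-1,1]$.*

*Proof.* We have $X_xX_{x+1}+Y_xY_{x+1}+Z_xZ_{x+1}=2T_x-1$. For any involution $T$ of the configurations,
$$-(f\Psi,T(f\Psi))=-\nu\Big(f^2\frac{T\Psi}\Psi\Big)+\frac12\nu\Big(\frac{(Tf-f)^2}{\cosh\log(T\Psi/\Psi)}\Big).$$
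Thus $(f\Psi,H_Nf\Psi)=Nh\mathcal D(f)+\nu(f^2H_N\Psi/\Psi)$. Up to a constant, $H_N\Psi/\Psi$ is the sum over $x$ of
$$\begin{aligned}&\tfrac12(e^{2\kappa}-\Delta)\sigma_x\sigma_{x+1}+\tfrac12e^{2\kappa}\big[\nabla\sigma_x\sinh\nabla u_x-(1-\sigma_x\sigma_{x+1})(\cosh\nabla u_x-1)\big]\\&\qquad+\tfrac12he^{J(0)}(\sigma_x\sinh u_x-\cosh u_x+1)-\tfrac12h'\sigma_x .\end{aligned}$$
Divide by $he^{2\kappa}$ and expand the hyperbolic functions of $\nabla u_x=\varepsilon^2z_x$ to second order. By (3.1), the terms
$$\sum_x\big(\tfrac12\nabla\sigma_x\nabla u_x-\tfrac14(\nabla u_x)^2+\tfrac h2\sigma_xu_x-\tfrac h4u_x^2\big)=\tfrac14\sigma\cdot(L+h)(2J-J^2)\sigma$$
add up to a constant. Next use $e^{J(0)-2\kappa}=1+J(0)+O(\varepsilon^4)$ and $\sum\sigma_x=(1-m/M)^{-1}\sum u_x$. What remains is (3.3), with
$$q(t)=\tfrac12\big(t\sinh t-\cosh t+1-\tfrac12t^2\big)-\tfrac1{16}t^4 .$$
The errors are $O(\varepsilon^2s_x^3+\varepsilon^4s_x)=O(\varepsilon s_x^4)$. The Taylor series of $q$ starts at $t^6$ and has nonnegative coefficients. ∎

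## 4. Reduction of the local energy to a quartic polynomial

In this section $\nu(f^2)=1$, and
$$\langle A_x\rangle=\frac1N\sum_x\nu(f^2A_x),\qquad \mathcal R=\mathcal D(f)+\langle u_x^4\rangle+\varepsilon^4,\qquad P(t)=\tfrac1{16}\operatorname{He}(t;c_u)-b't .$$
The average $\langle\cdot\rangle$ satisfies Hölder's inequality and is invariant under shifts of the index $x$. We often trade powers of $\varepsilon$ using $\varepsilon\le s_x$ and $\varepsilon\le\mathcal R^{1/4}$. A spin flip changes $u_x$ and $z_x$ by $O(\varepsilon^2)$, and hence changes $s_x$ by a bounded factor.

**Proposition 4.1.** *There is a constant $e_N$, independent of $f$, such that*
$$-\theta\mathcal R\le\frac{(f\Psi,(H_N-e_N)f\Psi)}{Nh}-\mathcal D(f)-\langle P(u_x)\rangle\le\theta\mathcal R+C\big\langle\mathbf 1_{\{|u_x|+|z_x|\ge\delta\}}\big\rangle .$$

### 4.1. Integration by parts and an a priori estimate

**Lemma 4.2.** *For arbitrary functions $F_x$ of the configuration,*
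$$\big|\langle(\sigma_x-u_x)F_x-\partial_xF_x\rangle\big|\lesssim\mathcal R^{1/2}\big\langle F_x^2+(\partial_xF_x)^2\big\rangle^{1/2}.\tag{4.1}$$
*Let $A_x=A(u_x,z_x)$. Let $D_x$ be the Lipschitz constant of $A$ on the ball of radius $C\varepsilon^2$ around $(u_x,z_x)$, and put $\tilde A_x=\sum_yB(x-y)\partial_yA_x$. Then $|\tilde A_x|\lesssim\varepsilon^2D_x$ and*
$$\big|\langle z_xA_x-\tilde A_x\rangle\big|\lesssim\mathcal R^{1/2}\big\langle A_x^2+\varepsilon^4D_x^2\big\rangle^{1/2}.\tag{4.2}$$

*Proof.* Given the other spins, $\sigma_x$ has mean $t_x=\tanh v_x$. The function $F_x^0=F_x-(\sigma_x+t_x)\partial_xF_x$ does not depend on $\sigma_x$, and
$$(\sigma_x-t_x)F_x=(1-t_x^2)\partial_xF_x+(\sigma_x-t_x)F_x^0 .$$
Conditioning on the other spins gives
$$\nu\big(f^2(\sigma_x-t_x)F_x^0\big)=\nu\big((1-t_x^2)F_x^0(f+X_xf)\partial_xf\big)=O\big(\|\partial_xf\|_{L^2(\nu)}\|fF_x^0\|_{L^2(\nu)}\big).$$
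Since $|t_x-u_x|+t_x^2\lesssim u_x^2+\varepsilon^2$, Cauchy–Schwarz proves (4.1).

For (4.2), apply (4.1) to $F_y=\sum_xB(x-y)A_x$ and use $z=B(\sigma-u)$. We have $|\partial_yA_x|\le D_x(J+|K|)(x-y)$, so the bounds follow from Lemma 3.1(3) and Young's convolution inequality. ∎

**Lemma 4.3.** *Let $\Theta(z)=\min(z^2,z^6/\varepsilon^2)$. Then $\langle\Theta(z_x)\rangle+\langle s_x^4\rangle\lesssim\mathcal R$.*

*Proof.* Take $A=z\min(1,z^4/\varepsilon^2)$ in (4.2). Then $zA=\Theta$, $A^2\le\Theta$, $D_x\lesssim1$, and
$$\varepsilon^2D_x\lesssim\min(\varepsilon^2,z_x^4)+\varepsilon^8\le(\varepsilon^2\Theta(z_x))^{2/3}+\varepsilon^8 .$$
Therefore
$$\langle\Theta\rangle\lesssim\varepsilon^{4/3}\langle\Theta\rangle^{2/3}+\varepsilon^8+\mathcal R^{1/2}(\langle\Theta\rangle+\varepsilon^4)^{1/2},$$
which gives $\langle\Theta\rangle\lesssim\mathcal R$. Since $z_x$ is bounded, $z_x^4\lesssim\Theta(z_x)+\varepsilon^4$. ∎

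From now on, $A_x\approx A_x'$ means that
$$\langle A_x-A'_x\rangle=\mathrm{const}+O(\ell\varepsilon^{1/8}\mathcal R),$$
with a constant independent of $f$. By Lemma 4.3, pointwise errors $O(\delta s_x^4)$ are negligible in this sense.

### 4.2. Averaging one spin

Let
$$n=\lceil\varepsilon^{-3/4}\rceil,\qquad\bar\sigma_x=\binom n2^{-1}\sum_{j=1}^{n-1}(n-j)\sigma_{x+j}.$$

**Lemma 4.4.** *We have $\sigma_x\sigma_{x+1}(\frac14z_x^2+a)\approx\sigma_x\bar\sigma_x(\frac14z_x^2+a)$.*

*Proof.* For any $F$ put $F^s=\frac12(F+T_yF)$. Exchanging $\sigma_y$ and $\sigma_{y+1}$ in the sum defining $\nu$ gives
$$2\nu(f^2\nabla\sigma_yF^s)=\nu\Big(\nabla\sigma_yF^s\big[(1-e^{2w_y})f^2+e^{2w_y}(f^2-(T_yf)^2)\big]\Big).$$
Since $|w_y|\lesssim\varepsilon^2s_y$, it follows that
$$|\nu(f^2\nabla\sigma_yF)|\lesssim\|T_yf-f\|_{L^2(\nu)}\|fF^s\|_{L^2(\nu)}+\nu\big(f^2(\varepsilon^2s_y|F^s|+|F-T_yF|)\big).$$
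Take $F=\sigma_x(\frac14z_x^2+a)$ and $y=x+j$ with $1\le j<n$. The exchange does not move $\sigma_x$, and Lemma 3.1(2) gives
$$|T_yz_x-z_x|\le2\varepsilon^{-2}|(LJ)(j)|\lesssim\varepsilon^4 .$$
Hence $|F^s|\lesssim\ell s_x^2$ and $|F-T_yF|\lesssim\varepsilon^4s_x$. Also $N^{-1}\sum_y\|T_yf-f\|^2\lesssim\varepsilon^4\mathcal D(f)$. Averaging over $x$, we obtain
$$|\langle\sigma_x\nabla\sigma_{x+j}(\tfrac14z_x^2+a)\rangle|\lesssim\ell\varepsilon\mathcal R .$$
Telescoping in $j$ gives a total error $O(n\ell\varepsilon\mathcal R)$. ∎

### 4.3. Small fields

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
$$\chi(z)=z\vartheta(z/\delta),\qquad\Gamma(z)=z\chi(z),\qquad g_1(t)=g\big(\max(-\delta,\min(t,\delta))\big).$$

**Lemma 4.5.** *With $G_x=\frac14\Gamma(z_x)+a$,*
$$\sigma_x\bar\sigma_xG_x\approx(a+\tfrac14\gamma)u_x^2,\qquad(\sigma_x-u_x)g_1(u_x)\approx\tfrac12J(0)u_x^2,\qquad J(0)\sigma_xu_x\approx J(0)u_x^2 .$$

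*Proof.* **Step 1: Replacing $\sigma_x$.** For $j\ne0$, (4.1) with $F_x=\sigma_{x+j}$ gives $|\langle\sigma_x\sigma_{x+j}\rangle|\lesssim\mathcal R^{1/4}$. Hence $\langle\bar\sigma_x^2\rangle\lesssim n^{-1}+\mathcal R^{1/4}$. Moreover $|G_x|^3\lesssim\varepsilon^2\Theta(z_x)+\ell^3\varepsilon^6$. By Hölder's inequality and $|\bar\sigma_x|\le1$,
$$\langle\bar\sigma_x^2G_x^2\rangle\lesssim(n^{-1}+\mathcal R^{1/4})^{1/3}(\ell^3\varepsilon^2\mathcal R)^{2/3}\lesssim\ell^2\varepsilon^{1/4}\mathcal R .$$
Also $|\partial_yG_x|\lesssim\varepsilon^2s_x$ for every $y$. Thus (4.1) with $F_x=\bar\sigma_xG_x$ yields
$$\sigma_x\bar\sigma_xG_x\approx\bar\sigma_xQ_x,\qquad Q_x=u_xG_x+\partial_xG_x .$$

**Step 2: Replacing $\bar\sigma_x$.** Let $y=x+j$ with $1\le j<n$. Since $|Q_x|+|\partial_yQ_x|\lesssim\delta s_x^2$, another application of (4.1) gives $\sigma_yQ_x\approx u_yQ_x+\partial_yQ_x$, uniformly in $j$. By (3.2), $|u_y-u_x|\lesssim n\varepsilon^2s_x$. The product rule $\partial_y(FG)=F\partial_yG+G\partial_yF-2\sigma_y\partial_yF\partial_yG$ then gives
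$$u_yQ_x+\partial_yQ_x=(u_x^2+J(j))G_x+u_x(\partial_xG_x+\partial_yG_x)+\partial_y\partial_xG_x+O(\delta s_x^4).$$
By Lemma 3.1(2), both $J(j)-J(0)$ and
$$K(0)+K(-j)=\varepsilon^{-2}\sum_{i=1}^{j-1}(LJ)(i)$$
are $O(n\varepsilon^4)$. Taylor's formula gives
$$\partial_xG_x+\partial_yG_x=\tfrac14(K(0)+K(-j))\Gamma'(z_x)+O(\varepsilon^4),$$
$$\partial_y\partial_xG_x=\tfrac12K(0)K(-j)+O(\varepsilon^4s_x/\delta).$$
Consequently $\bar\sigma_xQ_x\approx(u_x^2+J(0))G_x$.

**Step 3: Replacing $\Gamma(z_x)$.** Apply (4.2) to $A=(u^2+J(0))\chi(z)$. Here $|A_x|\lesssim\delta s_x^2$ and $D_x\lesssim s_x^2$. The second derivatives of $A$ are $O(s_x^2/\varepsilon)$ on the relevant ball. By Taylor's formula and Lemma 3.1(3),
$$\tilde A_x=\gamma\frac{\partial A}{\partial z}-\frac{\varepsilon^2\gamma}2\frac{\partial A}{\partial u}+O(\varepsilon^3s_x^2)=\gamma(u_x^2+J(0))+O(\delta s_x^4),$$
where we used $\chi'(z)=1+O(|z|/\delta)$. Hence $(u_x^2+J(0))\Gamma(z_x)\approx\gamma u_x^2$, which proves the first claim.

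**Step 4: The other two terms.** We have $|g_1(u_x)|+|\partial_xg_1(u_x)|\lesssim\delta s_x^2$ and
$$\partial_xg_1(u_x)=\tfrac12J(0)u_x^2+O(\varepsilon s_x^4).$$
For $|u_x|\le\delta/2$ this is Taylor's formula. Otherwise both sides are $O(\varepsilon^2s_x^2+\varepsilon s_x^4)=O(\varepsilon s_x^4)$. Now (4.1) proves the second claim. The third is (4.1) with $F_x=J(0)u_x$. ∎

### 4.4. Large fields

*Proof of Proposition 4.1.* Put $\Gamma_2(z)=z^2-\Gamma(z)$ and $g_2=g-g_1$. Lemmas 3.2, 3.3, 4.4 and 4.5 give $W_x\approx P(u_x)+W_x'$, where
$$W_x'=\tfrac14\sigma_x\bar\sigma_x\Gamma_2(z_x)+\tfrac12(\sigma_x-u_x)g_2(u_x)+q(u_x).$$
Pointwise, $|W_x'|\lesssim\varepsilon u_x^4+\mathbf 1_{\{|u_x|+|z_x|\ge\delta\}}$. It remains to bound $\langle W_x'\rangle$ from below.

We have $q\ge0$. The term with $g_2$ has nonnegative average by Lemma 3.1(4). For the first term, note that $0\le\Gamma_2\le\Theta$ and $|\Gamma_2'(z)|\lesssim|z|\mathbf 1_{\{|z|\ge\delta\}}$. By (3.2), for $0\le i<n$,
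$$|\Gamma_2(z_{x-i})-\Gamma_2(z_x)|\lesssim n\varepsilon^2\delta^{-1}\Theta(z_x).$$
Expand the square in
$$0\le\big\langle\Gamma_2(z_x)(\sigma_x+\dots+\sigma_{x+n-1})^2\big\rangle,$$
shift the index in each off-diagonal term, and divide by $n(n-1)$. This gives
$$\langle\sigma_x\bar\sigma_x\Gamma_2(z_x)\rangle\ge-C\big(n^{-1}+n\varepsilon^{3/2}\big)\langle\Theta(z_x)\rangle\ge-C\varepsilon^{3/4}\mathcal R .$$
Finally, $(e^{2\kappa}-1)\langle|P(u_x)|\rangle\lesssim\varepsilon^4\ell^2\mathcal R$. All error terms proportional to $\mathcal R$ are therefore $o(\theta)\mathcal R$. We collect the constants in $e_N$. ∎

## 5. Convergence of the spectrum

We identify $f\Psi$ with $f\in L^2(\nu)$ and put $\mathcal E=4\lambda\varepsilon^{-4}\mathcal D=MN\mathcal D$.

We first recall two consequences of hypercontractivity [Gro75, SH72, Sim74]. Gross's inequality $\operatorname{Ent}_\mu(F^2)\le\frac2m(F,\mathbb H_0F)$ implies, for every real function $O$, the form bound
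$$O\le\tfrac2m\mathbb H_0+\log E_\mu e^O.\tag{5.1}$$

**Lemma 5.1.** *Let $c\in[\frac12,1]$ and $U\in L^2(\mu)$, with $e^{-U}\in L^p(\mu)$ for all $p<\infty$. Then the form sum satisfies $c\mathbb H_0+U\ge\frac14\mathbb H_0-C$. Every $F$ in its spectral subspace for $(-\infty,E]$ obeys $\|F\|_4\le C_E\|F\|_2$. The constants depend on $U$ only through bounds on the norms $\|e^{-U}\|_p$.*

*Proof.* The first claim follows from (5.1). By the Feynman–Kac formula and Hölder's inequality,
$$|e^{-t(c\mathbb H_0+U)}F|\le\big(e^{-tc\mathbb H_0}|F|^{3/2}\big)^{2/3}\Big(E_\phi\, e^{-3\int_0^tU(\phi_s)ds}\Big)^{1/3}.$$
For a large fixed $t$, hypercontractivity bounds the $L^8$ norm of the first factor by $\|F\|_2$. Jensen's inequality bounds that of the second by $\|e^{-tU}\|_8$. So the semigroup at time $t$ is bounded from $L^2$ to $L^4$, which gives the second claim. ∎

### 5.1. Coupling the spins to the free field

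For $|k|\le N/2$ put $r_k^2=\omega_k\hat\Sigma(k)/M$, halving this value if $|k|=N/2$. Put $r_k=0$ otherwise. Under $\mu$, the vector
$$\varphi_x=\sqrt2\,\varepsilon\sum_kr_k\hat\phi(k)e^{2\pi ikx/N}$$
is Gaussian with covariance $\Sigma$. With $p_k=2N\sin(\pi k/N)$ and $|k|<N/2$,
$$r_k^2=\frac{\omega_k}{\sqrt{p_k^2+m^2}}\cdot\frac{\sqrt{p_k^2+M^2}-\sqrt{p_k^2+m^2}}M .$$
The first factor lies in $[1,1+C|p_k|/N]$ and the second in $[1-\omega_k/M,(1+|p_k|/M)^{-1}]$. Hence, for all $k$,
$$1-\omega_k/M\le r_k^2\le1.\tag{5.2}$$
Writing $\operatorname{grad}$ for the gradient on $\mathbb R^\Lambda$, functions of $\varphi$ therefore satisfy
$$\tfrac12\|DF\|^2\le M|\operatorname{grad}F|^2.\tag{5.3}$$
Any function of the modes with $\omega_k\le M^{1/2}$ is a function of $\varphi$. For such functions the reverse of (5.3) holds up to the factor $(1-M^{-1/2})^{-1}$.

Let $\rho\propto\exp\big(-\sum_x(\frac12\varphi_x^2-\log\cosh\varphi_x)\big)$, normalized so that $E_\mu\rho=1$. Define a joint law $\mathbb P$ as follows: $\phi$ has law $\rho\mu$, and given $\phi$ the spins are independent with means $\tanh\varphi_x$. The density of $(\varphi,\sigma)$ is proportional to $\exp(\sigma\cdot\varphi-\frac12\varphi\cdot J^{-1}\varphi)$. Thus $\sigma$ has law $\nu$, and given $\sigma$ the vector $\varphi$ is Gaussian with mean $u$ and covariance $J$.

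Since $0\le\frac12t^2-\log\cosh t\le t^4/12$ and $N\Sigma(0)^2\lesssim\varepsilon\ell^2$,
$$\rho\le1+C\varepsilon\ell^2\le2,\qquad E_\mu|\rho-1|^4\le E_\mu|\rho-1|\lesssim\varepsilon\ell^2.\tag{5.4}$$
Compute $\mathbb Ee^{d\cdot J^{-1}\varphi}$ by conditioning on $\sigma$, and bound it using $\rho\le2$. This gives $\nu(e^{d\cdot\sigma})\le2\exp(\frac12d\cdot(1-J)^{-1}d)$. Hence $u_x$ and $z_x$ are sub-Gaussian with variance parameters at most $\Sigma(0)$ and $\gamma$, and
$$\nu(|u_x|+|z_x|\ge\delta)\lesssim e^{-c/(\varepsilon\ell)}.\tag{5.5}$$

Now define
$$V_N=\frac1N\sum_x\Big(\frac\lambda{4\varepsilon^4}\operatorname{He}\big(\varphi_x;\Sigma(0)-2\zeta\varepsilon^2\big)-\frac{b\varphi_x}{\sqrt2\varepsilon}\Big),\qquad V_N^\pm=V_N\pm4\lambda\theta\Big(1+\frac1{\varepsilon^4N}\sum_x\varphi_x^4\Big).$$
Gaussian convolution gives $\mathbb E[\operatorname{He}(\varphi_x;c)\mid\sigma]=\operatorname{He}(u_x;c-J(0))$, and Jensen's inequality gives $u_x^4\le\mathbb E[\varphi_x^4\mid\sigma]$. Proposition 4.1 and (5.5) thus imply, for every $f$,
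$$(f,\mathbb H_Nf)\ge(1-\theta)\mathcal E(f)+\mathbb E[f^2V_N^-],\tag{5.6}$$
$$(f,\mathbb H_Nf)\le(1+\theta)\mathcal E(f)+\mathbb E[f^2V_N^+]+\varepsilon\|f\|_{L^4(\nu)}^2.\tag{5.7}$$

**Lemma 5.2.** *We have $\|V_N^\pm-V\|_{L^2(\mu)}\lesssim\varepsilon^{1/10}$, and $E_\mu e^{-pV_N^-}\le C_p$ for every $p\ge1$.*

*Proof.* For $j\in\{2,4\}$, the squared $L^2$ distance between $N^{-1}\sum_x:\!(\varphi_x/\sqrt2\varepsilon)^j\!:$ and $\int:\!\phi^j\!:$ is
$$j!\sum_{k_1,\dots,k_j}\Big(\mathbf 1_{\{\sum k_i\in N\mathbb Z\}}\prod_ir_{k_i}-\mathbf 1_{\{\sum k_i=0\}}\Big)^2\prod_i\frac1{2\omega_{k_i}} .$$
Only $\sum k_i\in\{0,\pm N,\pm2N\}$ contributes. By (5.2), the squared bracket is $\lesssim(\max_i\omega_{k_i}/M)^{1/2}$. Eliminating the largest momentum bounds the sum by
$$CM^{-1/2}\Big(\sum_k\omega_k^{-1-1/(2j-2)}\Big)^{j-1}\lesssim\varepsilon^{1/2}.$$
The linear terms differ by $O(\varepsilon)$ in $L^2$, and $\|V_N^\pm-V_N\|_2\lesssim\theta\ell^2$. This proves the first claim.

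The second is Nelson's argument. The positive quartic term gives $V_N^-\ge-C\ell^2$. Gaussian polynomials of degree four satisfy $\|\cdot\|_p\le p^2\|\cdot\|_2$ for $p\ge2$, so $\mu(|V_N^--V|>1)\le\exp(-c\varepsilon^{-1/20})$. Therefore
$$E_\mu e^{-pV_N^-}\le e^pE_\mu e^{-pV}+\exp\big(Cp\ell^2-c\varepsilon^{-1/20}\big).\qquad∎$$

### 5.2. Upper bound

**Lemma 5.3.** *If $F$ is a function of $\varphi$ and $f=\mathbb E[F\mid\sigma]$, then*
$$\mathbb E(F-f)^2\le\mathbb E|\operatorname{grad}F|^2,\qquad\mathcal E(f)\le(1+C\varepsilon^2)M\,\mathbb E|\operatorname{grad}F|^2 .$$

*Proof.* By approximation we may take $F$ smooth with bounded derivatives. The first bound is the Gaussian Poincaré inequality, since $J\le1$. If $\sigma$ and $\sigma+d$ are configurations, then
$$f(\sigma+d)-f(\sigma)=\int_0^1\mathbb E\big[Jd\cdot\operatorname{grad}F(\varphi+tJd)\mid\sigma\big]dt .$$
The density of the shifted Gaussian law has second moment $e^{t^2d\cdot Jd}$. Hence
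$$|f(\sigma+d)-f(\sigma)|^2\le e^{d\cdot Jd}\,\mathbb E\big[(Jd\cdot\operatorname{grad}F)^2\mid\sigma\big].$$
Summing over flips and exchanges, and using $(\nabla\sigma_x)^2\le4$, we get
$$\mathcal E(f)\le e^{C\varepsilon^2}M\,\mathbb E\big[\operatorname{grad}F\cdot J^2(1+2L/h)\operatorname{grad}F\big].$$
By Lemma 3.1(1), $J^2(1+2L/h)\le1$. ∎

Let $F$ be a unit vector in the span of the first $j+1$ eigenfunctions of $\mathbb H$. By Lemma 5.1, $\|F\|_4+(F,\mathbb H_0F)\le C_j$. Let $F'$ be its $\mu$-conditional expectation given the modes with $\omega_k\le M^{1/2}$. This projection commutes with $\mathbb H_0$ and contracts $L^4$, and $\|F-F'\|_2^2\le M^{-1/2}(F,\mathbb H_0F)$.

Put $f=\mathbb E[F'\mid\sigma]$. By Lemma 5.3, (5.4) and the reverse of (5.3),
$$\|f\|_{L^4(\nu)}\le C_j,\qquad\|f-F\|_{L^2(\mathbb P)}\le C_j\varepsilon^{1/4},\qquad\mathcal E(f)\le(F,\mathbb H_0F)+C_j\varepsilon^{1/2}.$$
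In particular $\nu(f^2)=1+O_j(\varepsilon^{1/5})$. Moreover,
$$\mathbb E[f^2V_N^+]-E_\mu[F^2V]=\mathbb E[f^2(V_N^+-V)]+\mathbb E[(f^2-F^2)V]+E_\mu[(\rho-1)F^2V].$$
By Hölder's inequality, Lemma 5.2 and (5.4), this is $O_j(\varepsilon^{1/10})$. The map $F\mapsto f$ is linear and injective. So (5.7) and the min-max principle give
$$E_j(\mathbb H_N)\le E_j(\mathbb H)+C_j\varepsilon^{1/10}.\tag{5.8}$$

### 5.3. Lower bound

We use two results on optimal transport. Let $\mu_\Sigma$ be a nondegenerate Gaussian measure on $\mathbb R^\Lambda$ with covariance $\Sigma$, and let $\tau$ be the Brenier map from $\mu_\Sigma$ to a probability measure $\rho\mu_\Sigma$.

- If $\rho$ is log-concave, then $\tau$ is $1$-Lipschitz [Caf00, Theorem 11].
- We have $\int|\tau(\varphi)-\varphi|^2d\mu_\Sigma\le2\|\Sigma\|\int\rho\log\rho\,d\mu_\Sigma$ [Tal96].

Our $\rho$ is log-concave and $\|\Sigma\|\le M/m$. By (5.4),
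$$\frac1{\varepsilon^2N}E_\mu|\tau(\varphi)-\varphi|^2\lesssim\varepsilon\ell^2.\tag{5.9}$$

**Lemma 5.4.** *There is an isometry $f\mapsto(F_S)_{S\subset\Lambda}$ from $L^2(\nu)$ into $\bigoplus_SL^2(\mu)$ such that*
$$\sum_S(F_S,\mathbb H_0F_S)\le M\sum_S|S|\,\|F_S\|^2\le\mathcal E(f).$$
*For every polynomial $O$ of $\varphi$ and all $f,f'$,*
$$\mathbb E[ff'O]=\sum_SE_\mu\big[F_SF_S'\;O\circ\tau\big].\tag{5.10}$$

*Proof.* Given $\varphi$, the functions $\prod_{x\in S}(\sigma_x-\tanh\varphi_x)\cosh\varphi_x$ form an orthonormal basis for the conditional law of $\sigma$. Let $f_S(\varphi)$ be the coefficients of $f$, and put $F_S=f_S\circ\tau$. Parseval's identity gives (5.10) and the isometry.

Fix $x$ and $S\not\ni x$. Since $f$ is affine in $\sigma_x$, there are $c,c'$ independent of $\varphi_x$ such that
$$f_S=c+c'\tanh\varphi_x,\qquad f_{S\cup\{x\}}=c'/\cosh\varphi_x .$$
Differentiating and summing over $S$,
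$$\sum_S\Big(\frac{\partial f_S}{\partial\varphi_x}\Big)^2=\sum_{S\ni x}f_S^2=\mathbb E\big[\operatorname{Var}(f\mid\varphi,(\sigma_y)_{y\ne x})\,\big|\,\varphi\big].$$
The expectation of the right side is at most
$$\mathbb E\operatorname{Var}(f\mid(\sigma_y)_{y\ne x})=\nu\big((\partial_xf)^2/\cosh^2v_x\big).$$
Sum over $x$. The claim follows from (5.3), because $\tau$ is $1$-Lipschitz. ∎

*Proof of Theorem 2.1 (1) and (2).* Let $U_N=V_N^-\circ\tau$. Its law under $\mu$ is the law of $V_N^-$ under $\rho\mu$. By Lemma 5.2 and (5.4), $U_N$ and $e^{-U_N}$ are therefore bounded in every $L^p(\mu)$.

The function $V_N^-$ is the average over $x$ of a quartic polynomial in $t=\varphi_x/\varepsilon$, with derivative $O(|t|^3+\ell^{3/2})$. Thus (5.9) gives $\|U_N-V_N^-\|_1\lesssim\varepsilon^{1/2}\ell^{5/2}$. Interpolating with $L^4$ and using Lemma 5.2, we obtain $\|U_N-V\|_2\lesssim\varepsilon^{1/10}$.

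Set $\mathbb H_N^-=(1-2\theta)\mathbb H_0+U_N$. Lemma 5.1 shows that $\mathbb H_N^-\ge\frac14\mathbb H_0-C$. It also shows that, on the spectral subspace $\{\mathbb H_N^-\le E\}$,
$$(F,\mathbb HF)\le(F,\mathbb H_N^-F)+C_E\varepsilon^{1/10}\|F\|^2.\tag{5.11}$$
By (5.6) and Lemma 5.4,
$$(f,\mathbb H_Nf)\ge\sum_S\big(F_S,(\mathbb H_N^-+\theta M|S|)F_S\big).\tag{5.12}$$
The min-max principle gives $E_j(\mathbb H_N)\ge\min\{E_j(\mathbb H_N^-),\theta M-C\}$. Since $\theta M\gtrsim\varepsilon^{-8/9}$, (5.8) forces $E_j(\mathbb H_N^-)\le E_j(\mathbb H_N)\le C_j$ for large $N$. Now (5.11) yields
$$E_j(\mathbb H)\le E_j(\mathbb H_N)+C_j\varepsilon^{1/10}.$$
With (5.8), this proves (1).

By (5.12) and the min-max principle, for every $\beta>0$,
$$\operatorname{Tr}e^{-\beta\mathbb H_N}\le e^{C\beta}\big(1+e^{-\beta\theta M}\big)^N\operatorname{Tr}e^{-\beta\mathbb H_0/4}\le C_\beta.\tag{5.13}$$
The eigenvalues with index at least $j$ therefore contribute at most $C_{\beta/2}e^{-\beta E_j(\mathbb H_N)/2}$ to the trace. Together with (1), this proves (2). ∎

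## 6. Convergence of the correlation functions

Choose real orthonormal eigenvectors $f_{N,j}$ of $\mathbb H_N$, and write $F_{N,j,S}$ for their images under Lemma 5.4.

**Lemma 6.1.** *Every sequence $N\to\infty$ has a subsequence along which, for every $j$,*
$$F_{N,j,\emptyset}\to F_j\ \text{ in }L^2(\mu),\qquad\sum_{S\ne\emptyset}\|F_{N,j,S}\|^2\to0 .$$
*The $F_j$ form an orthonormal basis with $\mathbb HF_j=E_j(\mathbb H)F_j$.*

*Proof.* By (5.12), the components with $S\neq\emptyset$ have total squared norm $O_j(1/\theta M)$. The $\mathbb H_N^-$-energy of $F_{N,j,\emptyset}$ is at most $E_j(\mathbb H_N)$.

Project $F_{N,j,\emptyset}$ onto $\{\mathbb H_N^-\le E\}$, where $E=E(N)\to\infty$ so slowly that the error in (5.11) tends to zero. This changes the vector by $O_j(E^{-1/2})$ and does not increase its $\mathbb H_N^-$-energy. The projected vectors have $\mathbb H$-energy at most $E_j(\mathbb H)+o(1)$.

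Since $\mathbb H$ has compact resolvent, a diagonal subsequence converges for every $j$. The limits are orthonormal, and lower semicontinuity gives $(F_j,\mathbb HF_j)\le E_j(\mathbb H)$. By induction on $j$ they are eigenvectors with these eigenvalues, and hence form a basis. ∎

**Lemma 6.2.** *Uniformly in $N$, we have $\Phi_N(\eta)^2\le C\|\eta\|_{C^2}^2(\mathbb H_N+C)$. The same bound holds for $\phi(\eta)$ and $\mathbb H$. Along the subsequence of Lemma 6.1,*
$$(f_{N,i},\Phi_N(\eta)f_{N,j})\to(F_i,\phi(\eta)F_j).$$

*Proof.* Identify $\eta$ with $(\eta(x/N))_x$, and put $O_N=(\sqrt2\varepsilon N)^{-1}(J^{-1}\eta)\cdot\varphi$. Then $\mathbb E[O_N\mid\sigma]=\Phi_N(\eta)$. By (3.1), $\hat J^{-1}\lesssim1+\hat L/h$, so $|J^{-1}\eta|^2\lesssim N\|\eta\|_{C^2}^2$.

By (5.2), $O_N=\phi(\eta_N)$ with $\|\eta_N\|_{L^2}\lesssim\|\eta\|_{C^2}$. Since $r_k/\hat J(k)\to1$ for fixed $k$, we have $\eta_N\to\eta$ in $L^2$ for trigonometric polynomials, and then for all $\eta$ by density. With (5.9), this gives $O_N\circ\tau\to\phi(\eta)$ in $L^2(\mu)$.

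As $\rho\le2$, we have $E_\mu\exp\big(c(O_N\circ\tau)^2/\|\eta\|_{C^2}^2\big)\le C$. Jensen's inequality, (5.10), (5.1) and (5.12) now give
$$\nu(f^2\Phi_N(\eta)^2)\le\sum_S\|(O_N\circ\tau)F_S\|^2\lesssim\|\eta\|_{C^2}^2\,(f,(\mathbb H_N+C)f).\tag{6.1}$$
The continuum bound follows from (5.1) and Lemma 5.1 in the same way.

By (5.10), the matrix element equals $\sum_S((O_N\circ\tau)F_{N,i,S},F_{N,j,S})$. The terms with $S\ne\emptyset$ vanish in the limit by (6.1) and Lemma 6.1. The functions $(O_N\circ\tau)F_{N,i,\emptyset}$ are bounded in $L^2$ and converge in probability, hence weakly, to $\phi(\eta)F_i$. Since $F_{N,j,\emptyset}$ converges strongly, the claim follows. ∎

*Proof of Theorem 2.1 (3).* Let $A_N=\mathbb H_N+C\ge1$. Integration by parts in time gives $[A_N,\Phi_N[\xi]]=i\Phi_N[\partial_t\xi]$. With Lemma 6.2, this implies
$$\|A_N^k\Phi_N[\xi]A_N^{-k-1}\|\le C_{k,\xi},\qquad k=0,1,2,\dots,\tag{6.2}$$
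uniformly in $N$. The same bounds hold in the continuum.

Fix $j$ and consider $(f_{N,j},\Phi_N[\xi_1]\cdots\Phi_N[\xi_n]f_{N,j})$. Insert the projection onto the first $k$ eigenvectors between consecutive factors. By (6.2), the error is at most a constant times $(E_k(\mathbb H_N)+C)^{-1}$. It vanishes as $N\to\infty$ and then $k\to\infty$.

The truncated expression is a finite sum of products of the integrals
$$\int e^{it(E_i(\mathbb H_N)-E_{i'}(\mathbb H_N))}\,(f_{N,i},\Phi_N(\xi(t,\cdot))f_{N,i'})\,dt .$$
Along the subsequence of Lemma 6.1, these converge by part (1), Lemma 6.2 and dominated convergence. The expectation in $f_{N,j}$ therefore converges to the corresponding expectation in $F_j$.

Taking $j=0$ settles the case $\beta=\infty$, because the ground state of $\mathbb H$ is simple. For $\beta<\infty$, (6.2) bounds the $j$-th expectation by a constant times $(E_j(\mathbb H_N)+C)^n$, and (5.13) allows us to sum over $j$ with the Gibbs weights. The limit does not depend on the subsequence, so the whole sequence converges. ∎

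## Appendix A. The mass counterterm

*Proof of Lemma 3.2.* We first show that
$$J(0)=\frac{\varepsilon^2}\pi+O(\varepsilon^3),\qquad\Sigma(0)=\frac{\varepsilon^2}\pi\Big(\log\frac{4M}m-1\Big)+2\zeta\varepsilon^2+O(\varepsilon^{5/2}).\tag{A.1}$$
Put
$$\Xi_\pm(p)=\Big(\frac{p^2+M^2}{p^2+m^2}\Big)^{\pm1/2}-1 .$$
Then $\hat\Sigma(k)=\Xi_+(p_k)$ and $\hat J(k)=-\Xi_-(p_k)$. We have $|\Xi_\pm(p)|\le M^2/p^2$ and $|\Xi_\pm'(p)|\le M^2/|p|^3$. For $|k|\le N/2$ we also have $|p_k|\ge4|k|$ and $|p_k-2\pi k|\lesssim|k|^3/N^2$. Replacing $p_k$ by $2\pi k$ and summing over all $k\in\mathbb Z$ thus changes $J(0)$ and $\Sigma(0)$ by $O(M^2/N^2)=O(\varepsilon^4)$.

The function $\Xi_-$ is bounded and monotone in $|p|$. Comparing with an integral and then setting $m=0$ gives
$$-\sum_k\Xi_-(2\pi k)=\frac M\pi\int_0^\infty\Big(1-\frac t{\sqrt{1+t^2}}\Big)dt+O(1)=\frac M\pi+O(1).$$
For $\Xi_+$, split the sum at $k_0=\lfloor M^{1/2}\rfloor$. Since $\Xi_+(2\pi k)=M/\omega_k+O(1)$, the terms with $|k|\le k_0$ contribute
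$$\frac M\pi\log\frac{4\pi k_0}m+2M\zeta+O(M^{1/2}).$$
In the other terms, setting $m=0$ costs $O(1)$. By monotonicity they contribute
$$\frac M\pi\int_{2\pi k_0/M}^\infty\big(\sqrt{1+t^{-2}}-1\big)dt+O(M^{1/2})=\frac M\pi\Big(\log\frac M{\pi k_0}-1\Big)+O(M^{1/2}).$$
Dividing by $N$ proves (A.1).

Next, (3.1) gives the identity of symbols
$$\frac{\hat L\hat J}{2h}+\frac{\hat L\hat J^2}{4h(1-\hat J)}=\frac{1-\hat J}4-\frac{h_0}{4h(1-\hat J)} .$$
Averaging over $k$, and using $h_0/h=m^2\varepsilon^2/(4\lambda)$, we find
$$\frac\kappa h+\frac\gamma4=\frac14-\frac{J(0)}4-\frac{m^2\varepsilon^2}{16\lambda}(1+\Sigma(0)).$$
By (2.1), $a=\kappa/h-\frac14-\frac14\alpha\varepsilon^2+O(\varepsilon^4)$. Since $4M=8\sqrt\lambda/\varepsilon$, (2.2) yields
$$a+\frac\gamma4+\frac{J(0)}2=\varepsilon^2\Big(\frac1{4\pi}-\frac{m^2}{16\lambda}-\frac\alpha4\Big)+O(\varepsilon^3)=-\frac{3\varepsilon^2}{8\pi}\Big(\log\frac{4M}m-2\Big)+O(\varepsilon^3).$$
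By (A.1), this equals $-\frac38c_u+O(\varepsilon^{5/2})$. The bound on $a$ follows because $\gamma+J(0)\lesssim\varepsilon^2$. ∎
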